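\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}

\title{Diameter of general evolving Apollonian networks}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study $d$-dimensional Apollonian networks in which, at step $s$,
each active $(d+1)$-clique receives $m$ new vertices with probability
$q_s$. The family contains the deterministic model of Zhang and Rong
($q_s=1$) and the evolving Apollonian networks ($m=1$), whose diameter
and flooding time were left open by Kolossv\'ary, Komj\'athy and
V\'ag\'o. We prove that (a) for every sequence with $\sum q_s=\infty$,
an explicit variational formula gives both quantities to leading
order, (b) for constant $q$, the diameter is determined up to bounded
fluctuations and has a phase transition at
$q_c=m^{-1}[(d+1)!]^{-1/(d+1)}$, above which it stays within a bounded
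distance of its deterministic value, and (c) the degree exponent takes
every value between 2 and 3, while at $q=1$ the clustering coefficient
increases strictly with $m$, contrary to an earlier report.
\end{abstract}

\maketitle

\section{Introduction}

Many natural and technological networks combine a broad degree
distribution, strong clustering and short paths \cite{AlBa02,Ne03}.
Models in which all three features can be calculated are valuable,
because they show which properties depend on the details of growth.

Apollonian networks \cite{AnHeAnSi05,DoMa05} are models of this kind.
Zhang and Rong \cite{ZhRo05} extended their $d$-dimensional version
\cite{ZhCoFeRo06} by letting each new $(d+1)$-clique produce $m$
vertices. They studied degrees and clustering, and found that the
diameter after $t$ steps is $2t/(d+1)+O(1)$. In that model all
available cliques are filled at once, whereas in random Apollonian
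networks \cite{ZhYaWa05} they are filled one at a time. The diameter
of the latter is also known to leading order
\cite{Eb14,CoFrUe14,KoKoVa16}.

Between these extremes lie the evolving Apollonian networks of Zhang,
Rong and Zhou \cite{ZhRoZh06}, where each available clique is filled
with probability $q$ per step. Kolossv\'ary, Komj\'athy and V\'ag\'o
\cite{KoKoVa16} allowed this probability to depend on the step and
studied degrees and typical distances. They left the diameter and the
flooding time for future work, and we know of no later solution.

Here we solve this problem for all $d$, all $m$ and all sequences of
probabilities $q_s$ with divergent sum. The diameter $D_t$ is
asymptotic to $2V_t$, where
\begin{equation}\label{V}
V_t=\inf_{d+1<\lambda_1\le\dots\le\lambda_t}\ \sum_{s=1}^{t}
\frac{\ln(1-q_s+mq_s\lambda_s)}{\ln\binom{\lambda_s}{d+1}}
\end{equation}
and the $\lambda_s$ are real. The precise statement is
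Eq.~(\ref{main}), and the flooding time is given by Eq.~(\ref{flood}).
The known constants of the deterministic and the random model appear
as extreme cases. For constant $q$ we find $D_t$ up to bounded
fluctuations and show that it has three different regimes,
Eq.~(\ref{three}). We also derive the degree exponent and settle a
question on clustering raised in Ref.~\cite{ZhRo05}.

\section{Brief review of Apollonian networks}

An Apollonian packing is made by repeatedly inscribing a sphere in
each gap between $d+1$ mutually tangent spheres in $d$ dimensions. Its
contact graph is the Apollonian network. A gap corresponds to a
$(d+1)$-clique, and filling it adds a vertex joined to that clique and
opens $d+1$ new gaps.

The gaps form a tree, but graph distances are shorter than tree
distances. Along a line of descent, the distance from the initial
vertices increases only when all the nearest vertices of the current
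clique have been replaced. This coupon collector mechanism underlies
the work on typical distances in Refs.~\cite{AlMa08,KoKoVa16}, and we
use it too. For $d=2$ the deterministic network has average distance
asymptotic to $4t/11$ \cite{ZhCh08}, and the random network with $N$
vertices has diameter asymptotic to $1.668\ldots\times\ln N$
\cite{Eb14,CoFrUe14,KoKoVa16}.

\section{Iterative algorithm for the general evolving model}

Fix integers $d\ge2$, $m\ge1$ and numbers $q_1,q_2,\ldots\in(0,1]$.
Put
\[
n=d+1,\qquad b=mn-1,\qquad T_t=q_1+\dots+q_t,
\]
and assume $T_t\to\infty$. Unless indicated otherwise, $c$ and $C$ are
positive constants that may change from line to line. We write
$O_P(1)$ for a sequence bounded in probability, and $\asymp$ for
equality up to constant factors.

The network $A(d,0)$ is the complete graph $K_{d+2}$, and its $d+2$
cliques of order $n$ are \emph{active}. At step $s$ each active clique
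is \emph{filled}, independently, with probability $q_s$. This means
that $m$ new vertices are each joined to all of its vertices. The
filled clique becomes inactive, and the $mn$ new $n$-cliques become
active. The \emph{successors} of a clique are these $mn$ cliques if it
is filled, and the clique itself otherwise. Iterating gives its
\emph{descendants}.

The choice $q_s=1$ is the model of Ref.~\cite{ZhRo05}, and $m=1$ gives
the evolving networks. Reference~\cite{KoKoVa16} starts with only
$d+1$ active cliques. Our proofs need just two, so they cover that
convention as well.

Let $Z_t$ be the number of active cliques after step $t$. Each filling
adds $b$ to this number, so $z_t=\E Z_t=Z_0\prod_{s\le t}(1+bq_s)$.
The number of vertices is
\begin{equation}\label{N}
N_t=d+2+m(Z_t-Z_0)/b,
\end{equation}
and the number of edges is $\binom{d+2}{2}+n(N_t-d-2)$.

We have $Z_s/Z_{s-1}=1+by$, where the filled fraction $y\in[0,1]$ has
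conditional mean $q_s$. Bound the convex functions $(1+by)^2$ and
$(1+by)^{-1}$ by their chords on $[0,1]$. For the number $Z$ of
descendants of one clique over an interval of steps with
\emph{weight} $w=\sum q_s$, this gives
\begin{equation}\label{Z}
\E Z^2\le e^{(mn)^2w},\qquad \E Z^{-1}\le e^{-2w/3}.
\end{equation}

The martingale $Z_t/z_t$ has a limit $W$. Its $s$th increment has
variance $b^2q_s(1-q_s)z_{s-1}/z_s^2\le b(z_{s-1}^{-1}-z_s^{-1})$, so
its total variance is at most $b/Z_0$. Restarting at step $s$ and
using Chebyshev's inequality, we get
$\Prob(W=0)\le b\,\E Z_s^{-1}\to0$. Thus
\begin{equation}\label{W}
N_t/z_t\to mW/b>0\quad\text{almost surely}.
\end{equation}

\section{Topological properties of the networks}

\subsection{Degree distribution}

In this subsection and the next, $q_s=q$ is constant. Put
$\alpha=1+bq$ and $\beta=1+(md-1)q$.

Let $Y_a$ be the number of active cliques containing a given vertex
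$a$ steps after its birth. This is a Galton--Watson process with
$Y_0=n$, whose offspring number is $md$ with probability $q$ and 1
otherwise. A filling raises $Y_a$ by $md-1$ and the degree by $m$.
Hence the degree at age $a$ is
\begin{equation}\label{ka}
k_a=n+\frac{m(Y_a-n)}{md-1}.
\end{equation}

Vertices born at the same step lie in disjoint sets of active cliques,
so their degrees evolve independently. By Eq.~(\ref{W}) and the law of
large numbers, the fraction of vertices of age $a$ tends to
$(\alpha-1)\alpha^{-a-1}$. These limits sum to one. The fraction of
vertices of degree $k$ therefore converges in probability to
\begin{equation}\label{Pk}
P(k)=\sum_{a\ge0}(\alpha-1)\alpha^{-a-1}\,\Prob(k_a=k).
\end{equation}

Since the offspring number is bounded, every moment of $Y_a/\beta^a$
is bounded in $a$ \cite{Ha63}. For large $y$, let $a_0$ be the least
integer with $\beta^{a_0}\ge y$. The Paley--Zygmund inequality gives
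$\Prob(Y_{a_0}\ge y)\ge c$. Choose $p$ with $\beta^p>\alpha$. Markov's
inequality gives $\Prob(Y_a\ge y)\le C\beta^{p(a-a_0)}$ for $a<a_0$.
So $\sum_a\alpha^{-a}\Prob(Y_a\ge y)\asymp\alpha^{-a_0}$, which means
that $\sum_{k'\ge k}P(k')\asymp k^{1-\gamma}$ with
\begin{equation}\label{gamma}
\gamma=1+\frac{\ln[1+(mn-1)q]}{\ln[1+(md-1)q]}.
\end{equation}

At $q=1$ this is the exponent of Ref.~\cite{ZhRo05}. The case $m=1$
was treated heuristically in Ref.~\cite{ZhRoZh06}, and rigorously in
Ref.~\cite{KoKoVa16} when $q_s\to0$. For $d=2$, varying $q$ gives all
values between $1+\ln(3m)/\ln(2m)$ and $1+(3m-1)/(2m-1)$. As $m$
varies, these intervals cover $2<\gamma<3$.

\subsection{Clustering coefficient}

The first $n$ neighbors of a vertex form a clique, and each later
neighbor is joined to $d$ earlier ones. As in Ref.~\cite{ZhRo05}, a
vertex of degree $k$ thus has clustering coefficient
\[
C(k)=\frac{d(2k-n)}{k(k-1)}
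=1-\Big(1-\frac dk\Big)\Big(1-\frac d{k-1}\Big),
\]
which decreases with $k$. The network average converges in probability
to $\overline C=\sum_kP(k)C(k)$.

For $q=1$, Ref.~\cite{ZhRo05} reports that $\overline C$ drops between
$m=1$ and $m=2$ when $d>6$, and leaves the reason open. The drop comes
from an error in the degrees. Equation~(\ref{ka}) gives
$k_a=n+mn[(md)^a-1]/(md-1)$, whereas the formula used there has $d-1$
in the denominator. For $d=m=2$ the correct series gives
$\overline C\approx0.894$ instead of $0.8602$.

To compare consecutive values of $m$ at $q=1$, put $M=m+1$. A fraction
$1/(mn)$ of the vertices has positive age, and $k_1=(m+1)n$. Applying
this to $m$ and to $M$ gives
\begin{align*}
Mn(1-\overline C_m)&\ge1-\frac{n-2}{Mn-1},\\
Mn(1-\overline C_M)&\le1-\Big(1-\frac1{Mn}\Big)C(Mn+n).
\end{align*}
Since $M\ge2$,
\begin{gather*}
C(Mn+n)>\frac{(n-1)(2M+1)}{(M+1)^2n}\ge\frac{n-1}{Mn},\\
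(n-1)\Big(1-\frac1{Mn}\Big)^2>\frac{(n-1)^2}{n}>n-2.
\end{gather*}
Together these show that $\overline C_{m+1}>\overline C_m$ for all
$d\ge2$ and $m\ge1$.

\subsection{Diameter}

We return to arbitrary $q_s$ and write $T=T_t$. No constant in this
subsection depends on $t$ or on the sequence.

Optimization over a nondecreasing parameter, as in Eq.~(\ref{V}), is
known from the generalized random energy model \cite{BoKu04} and from
time-inhomogeneous branching random walks \cite{FaZe12,Ma15}. Those
results concern one type of particle and a fixed macroscopic profile.
Here there are $n$ types, and $q_s$ may oscillate or tend to zero, so
we give a direct proof.

{\em Positions of cliques}. A new vertex is attached to a clique, so
it changes no distance between older vertices. Let the \emph{depth}
$\rho(v)$ be the distance from $v$ to the vertex set of $A(d,0)$.
Define the \emph{position} of an $n$-clique as the sum of the depths
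of its vertices.

Depths in a clique differ by at most one. A clique at position
$x=nr+j$, with $0\le j<n$, thus has $j$ vertices of depth $r+1$ and
$n-j$ of depth $r$. Its new vertices have depth $r+1$. Filling it
therefore produces
\begin{equation}\label{rule}
mj\text{ cliques at }x,\qquad m(n-j)\text{ cliques at }x+1.
\end{equation}

The descendants of an initial active clique, with their vertices, form
a \emph{branch}. Let $X_t$ be the largest position in a branch after
step $t$. Every vertex of the branch lies in one of its active
cliques, so the largest depth in it, its \emph{height}, is
$\lceil X_t/n\rceil$. A path between different branches must meet
$A(d,0)$, which is complete. For $u$ and $v$ in different branches,
\begin{equation}\label{dist}
\rho(u)+\rho(v)\le\mathrm{dist}(u,v)\le\rho(u)+\rho(v)+1,
\end{equation}
and the upper bound holds for all pairs. It is therefore enough to
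estimate $X_t$ in one branch.

{\em Mean counts}. For real $\theta$, define
$\lambda=\lambda(\theta)>d$ and $\kappa_s$ by
\[
\binom{\lambda}{n}=e^{\theta},\qquad
\kappa_s(\theta)=\ln(1-q_s+mq_s\lambda).
\]
The function $\lambda$ is analytic and increasing, with
$\lambda(0)=n$. Thus $V_t$ is the infimum of
$\sum_s\kappa_s(\theta_s)/\theta_s$ over
$0<\theta_1\le\dots\le\theta_t$. Put
\[
h_\theta(nr+j)=e^{\theta r}\prod_{i=0}^{j-1}\frac{\lambda-i}{n-i}.
\]
Then $jh_\theta(x)+(n-j)h_\theta(x+1)=\lambda h_\theta(x)$ for
$x=nr+j$. By rule~(\ref{rule}), the positions $x'$ of the successors
at step $s$ satisfy
\begin{equation}\label{eigen}
\E\sum_{x'}h_\theta(x')=e^{\kappa_s(\theta)}h_\theta(x).
\end{equation}
The eigenfunction $h_\theta$ does not depend on $q_s$. This is what
makes arbitrary sequences tractable.

For an interval $I$ of steps, put $\kappa_I=\sum_{s\in I}\kappa_s$.
Start from a clique at any position $x$. Let $\nu$ be the mean
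counting measure of the displacements $\xi=(x'-x)/n$ of its
descendants at the end of $I$. Since $h_\theta$ is monotone in $x$, we
have $|\ln h_\theta(x)-\theta x/n|\le|\theta|$. Iterating
Eq.~(\ref{eigen}) gives
\begin{equation}\label{mgf}
\Big|\ln\int e^{\theta\xi}\,d\nu-\kappa_I(\theta)\Big|\le2|\theta|.
\end{equation}
Applied to long constant sequences, this shows that $\kappa_s$ is a
limit of convex functions, and so is convex.

For $\Theta\ge1$, the function $\kappa_s$ and its first two
derivatives are bounded by $C_\Theta q_s$ on $[-1,\Theta+1]$. Let
\[
g_s(\theta)=\kappa_s(\theta)-\theta\kappa_s'(\theta),\qquad
g_I=\sum_{s\in I}g_s.
\]
Then $g_s$ is the derivative of $\kappa_s(\theta)/\theta$ with respect
to $1/\theta$. It is nonincreasing for $\theta\ge0$, and
$q_s\le g_s(0)\le bq_s$. Hence $g_s>0$ on $[0,\theta_0]$ for some
$\theta_0\in(0,1)$ depending only on $d$ and $m$. We may therefore
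require $\theta_1\ge\theta_0$ in the infimum. Concavity of the
logarithm gives $\kappa_s\ge q_s\ln\lambda\ge q_s\theta/n$, so
\begin{equation}\label{VT}
T/n\le V_t\le CT.
\end{equation}

{\em Upper bound}. For $\theta>0$ write
\[
\varphi_\theta(nr+j)=\theta^{-1}\ln h_\theta(nr+j)=r+a_j(\theta).
\]
Here $a_j=\sum_{i<j}l_i/\sum_{i<n}l_i$, with $l_i=\ln(1+y_i)$ and
$y_i=(\lambda-n)/(n-i)$. The function
\[
\psi(y)=(1+y)\ln(1+y)/y
\]
is increasing. So the logarithmic derivative of $l_i$ in $\lambda$,
which equals $1/[(\lambda-n)\psi(y_i)]$, decreases with $i$. It
follows that each $a_j(\theta)\in[0,1]$ is nondecreasing in $\theta$.

Fix $\theta_0\le\theta_1\le\dots\le\theta_t=\theta_{t+1}$ and put
$\delta_s=\sum_{j=1}^{d}[a_j(\theta_{s+1})-a_j(\theta_s)]$. Then
$\varphi_{\theta_{s+1}}\le\varphi_{\theta_s}+\delta_s$ and
$\sum_s\delta_s\le d$. For a clique active at $x$ just before step
$s$, let $X$ be the largest position of its descendants after step
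$t$, and set
\[
f_s(x)=\theta_s^{-1}\ln\E\,e^{\theta_sX/n}.
\]
We have $f_{t+1}(x)=x/n\le\varphi_{\theta_{t+1}}(x)+1$. Suppose that
$f_{s+1}\le\varphi_{\theta_{s+1}}+R$ for a constant $R$. Bound the
maximum over successors by a sum, and apply Jensen's inequality with
the exponent $\theta_s/\theta_{s+1}\le1$. By Eq.~(\ref{eigen}),
\begin{align*}
e^{\theta_sf_s(x)}&\le\E\sum_{x'}e^{\theta_sf_{s+1}(x')}\\
&\le e^{\theta_s(R+\delta_s)+\kappa_s(\theta_s)}h_{\theta_s}(x).
\end{align*}
Backward induction gives
$f_1(0)\le\sum_s\kappa_s(\theta_s)/\theta_s+n$. Applying Markov's
inequality and taking the infimum, we obtain for $y\ge0$
\begin{equation}\label{upper}
\Prob(X_t/n>V_t+n+y)\le e^{-\theta_0y}.
\end{equation}

{\em Lower bound on one interval}. Let $I$ have weight $w$ and let
$0<\theta\le\Theta$. Let $\pi$ be the probability measure proportional
to $e^{\theta\xi}d\nu$. For $w\ge1$, Eq.~(\ref{mgf}) and Taylor's
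formula give
\[
\int\exp\big\{\pm[\xi-\kappa_I'(\theta)]/\sqrt w\big\}\,d\pi
\le C_\Theta.
\]
For large $w$, at least half of the mass of $\pi$ therefore lies in
the window $|\xi-\kappa_I'(\theta)|\le w^{2/3}$. Converting back to
$\nu$ on this window, we get for large $w$
\begin{equation}\label{block}
\nu\big(\xi\ge\kappa_I'(\theta)-w^{2/3}\big)
\ge e^{g_I(\theta)-(\Theta+1)w^{2/3}}.
\end{equation}

{\em Lower bound over all steps}. Fix $\delta\in(0,1/2)$,
$\Theta\ge1$ and an integer $J$, and let $T$ be large. Divide the
steps into consecutive intervals $I_0,\dots,I_J$, with weights
$w_0=\delta T+O(1)$ and $w_i=(1-\delta)T/J+O(1)$ for $i\ge1$. Minimize
\[
\Phi=\sum_{i=1}^J\kappa_{I_i}(\theta_i)/\theta_i
\]
over $0<\theta_1\le\dots\le\theta_J\le\Theta$. A minimizer exists and
has $\theta_1\ge\theta_0$. Using the value $\theta_0$ on $I_0$ shows
that $V_t\le\Phi+Cw_0$, where $C$ depends only on $d$ and $m$.

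At the minimizer put $u_i=1/\theta_i$ and $G_i=g_{I_i}(\theta_i)$, so
that $\partial\Phi/\partial u_i=G_i$. The constraints allow us to
increase $u_1,\dots,u_i$ by a common amount. They also allow us to
multiply all the differences $u_i-1/\Theta$ by any positive factor.
Minimality therefore gives
\begin{equation}\label{kkt}
G_1+\dots+G_i\ge0,\qquad\sum_{i=1}^J(u_i-1/\Theta)G_i=0.
\end{equation}
Since $\sum_iG_i\le bT$, the second relation yields
\begin{align}
\sum_{i=1}^J\kappa_{I_i}'(\theta_i)&=\Phi-\sum_{i=1}^Ju_iG_i\nonumber\\
&\ge V_t-Cw_0-bT/\Theta.\label{speed}
\end{align}

Call all active cliques of the branch at the end of $I_0$ \emph{good}.
An active clique at the end of $I_i$ is good if its ancestor at the
end of $I_{i-1}$ is good and its displacement over $I_i$ is at least
$\kappa_{I_i}'(\theta_i)-w_i^{2/3}$. Put
\begin{gather*}
\mu_i=e^{G_i-(\Theta+1)w_i^{2/3}},\\
U_0=e^{w_0/3},\qquad U_i=U_{i-1}\mu_i/2.
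\end{gather*}
The first relation in Eq.~(\ref{kkt}) gives $U_i\ge e^{\delta T/4}$
for all $i$ when $T$ is large.

By Eq.~(\ref{Z}), there are at least $U_0$ good cliques at the end of
$I_0$, except with probability $e^{-w_0/3}$. Suppose that there are at
least $U_{i-1}$ at the end of $I_{i-1}$. Given the past, their numbers
of good descendants are independent. The means are at least $\mu_i$ by
Eq.~(\ref{block}), and the second moments are at most $e^{(mn)^2w_i}$
by Eq.~(\ref{Z}). By Chebyshev's inequality, the probability of fewer
than $U_i$ good cliques at the end of $I_i$ is at most
\[
\frac{4e^{(mn)^2w_i}}{U_{i-1}\mu_i^2}
\le\exp\Big[-\frac{\delta T}{4}+\frac{C_\Theta T}{J}+o(T)\Big],
\]
where we used $|G_i|\le C_\Theta w_i$.

Given $\varepsilon>0$, choose $\delta$ and $\Theta$ with
$C\delta+b/\Theta<\varepsilon/2$, and then $J>8C_\Theta/\delta$. With
probability at least $1-e^{-cT}$ there is a good clique after step
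$t$. By Eq.~(\ref{speed}), we then have $X_t/n\ge V_t-\varepsilon T$.

Combining this with Eqs.~(\ref{dist}), (\ref{VT}) and (\ref{upper})
proves our first main result. \emph{For every $\varepsilon>0$ there are
$c>0$ and $T_*$, depending only on $d$, $m$ and $\varepsilon$, such
that}
\begin{equation}\label{main}
\Prob\Big(\Big|\frac{D_t}{2V_t}-1\Big|>\varepsilon\Big)\le e^{-cT_t}
\end{equation}
\emph{for all $t$ and all $q_1,\dots,q_t$ with $T_t\ge T_*$.}

{\em Monotone sequences}. Write $\kappa$ and $g$ for the functions
belonging to a single probability $q$, and put
\begin{equation}\label{v}
v(q)=\inf_{\theta>0}\frac{\kappa(\theta)}{\theta}
=\inf_{\lambda>n}\frac{\ln(1-q+mq\lambda)}{\ln\binom{\lambda}{n}}.
\end{equation}
The ratio $\kappa/\theta$ decreases up to the zero $\theta_*(q)$ of
$g$ and increases afterwards. We set $\theta_*=\infty$ if $g$ has no
zero. The sign of $g$ is that of
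$\psi(q(m\lambda-1))-\theta m\lambda'/(m\lambda-1)$, so $\theta_*(q)$
is nondecreasing in $q$.

If $q_s$ is nondecreasing, the terms of $V_t$ can thus be minimized
separately. If $q_s$ is nonincreasing, take any admissible
$(\theta_s)$. The closed intervals between $\theta_s$ and
$\theta_*(q_s)$ meet pairwise, so they have a common finite point.
Moving every $\theta_s$ to that point increases no term. Therefore
\[
V_t=\begin{cases}
\sum_sv(q_s),&q_s\text{ nondecreasing},\\[2pt]
\inf_\theta\sum_s\kappa_s(\theta)/\theta,&q_s\text{ nonincreasing}.
\end{cases}
\]
Reordering the steps can thus change the leading term of the diameter,
although it leaves the expected number of vertices unchanged.

{\em Vanishing probabilities}. Suppose that $q_s\to0$. Since
$g_s\le bq_s$, moving each $\theta_s$ to the nearest point of
$[\theta_0,\Theta]$ increases the sum defining $V_t$ by at most
$bT/\Theta$. On that interval $\kappa_s/q_s\to m\lambda-1$ uniformly.
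Also $\kappa_s\le q_s(m\lambda-1)$ everywhere, and $\ln N_t\sim bT$ by
Eq.~(\ref{W}). Letting $\Theta\to\infty$ gives, in probability,
\[
\frac{D_t}{\ln N_t}\to\frac2b\,\min_{\lambda>n}
\frac{m\lambda-1}{\ln\binom{\lambda}{n}}.
\]
For $d=2$ and $m=1$ this is $1.668\ldots$, in agreement with the
constant for random Apollonian networks.

\subsection{Phase transition of the diameter}

Let $q_s=q$ again, and allow constants to depend on $q$. Put
\begin{equation}\label{qc}
q_c=\frac{1}{m\,(n!)^{1/n}}.
\end{equation}

Within one branch, call a clique at position $nr$ an
\emph{individual} of generation $r$. Its \emph{children} are the
cliques at position $n(r+1)$ that descend from it. By
rule~(\ref{rule}), each individual has infinitely many children. The
families of birth times, measured from the birth of the parent, are
independent and identically distributed. Let $S$ denote a birth time,
and let $M_r$ be the first birth time in generation $r$. Then
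\begin{equation}\label{dual}
X_t\ge nr\quad\Longleftrightarrow\quad M_r\le t.
\end{equation}
Passing from heights to first birth times is a standard device for
random trees. See Refs.~\cite{AdFo13,Zh26} for heights of trees up to
bounded fluctuations.

{\em The case $q<q_c$}. As $\theta\to\infty$,
$n\kappa(\theta)-\theta\to n\ln(q/q_c)<0$. So $\kappa/\theta$ tends to
$1/n$ from below. Hence $v=v(q)<1/n$, the point $\theta_*$ is finite,
and $\kappa'(\theta_*)=v$. Put $\kappa_*=\kappa(\theta_*)=v\theta_*$.

We use the following theorem, in the form proved by Mallein
(Theorem~1.1 of Ref.~\cite{Ma16}) after Refs.~\cite{AdRe09,HuSh09}.
Suppose that the displacements $\ell$ of the children in a branching
random walk satisfy $\E\sum1>1$ and
\begin{gather*}
\E\sum e^\ell=1,\quad\E\sum\ell e^\ell=0,\quad
\E\sum\ell^2e^\ell<\infty,\\
\E\Big[\Big(\sum e^\ell\Big)
\ln_+^2\Big(\sum(1+\ell_+)e^\ell\Big)\Big]<\infty.
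\end{gather*}
Then, on survival, the maximum in generation $r$ is
$-\frac32\ln r+O_P(1)$. The theorem assumes neither finite families
nor a nonlattice law.

The time $\tau$ that a clique waits to be filled is geometric, and
$\E e^{-\kappa(\theta)\tau}=1/(m\lambda)$. At each filling, a line of
descent at position $j<n$ has $mj$ ways to stay and $m(n-j)$ ways to
advance. Summing over all lines from 0 to $n$ gives, for the first
generation and every real $\theta$,
\begin{equation}\label{laplace}
\E\sum e^{-\kappa(\theta)S}
=\prod_{j=0}^{d}\frac{(n-j)/\lambda}{1-j/\lambda}=e^{-\theta}.
\end{equation}

Take $\ell=\theta_*-\kappa_*S$. Equation~(\ref{laplace}) and its first
two derivatives at $\theta_*$ give the three moment conditions in the
first line. By Minkowski's inequality, the $L^p$ norm of
$\sum e^{-\kappa_*S}$ is bounded by the same sum over lines, with
$1/(m\lambda)$ replaced by $\|e^{-\kappa_*\tau}\|_p$. Since
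$\lambda>d$, this sum is finite for some $p>1$. As $\ell\le\theta_*$,
the last condition follows. The maximum in generation $r$ is
$\theta_*r-\kappa_*M_r$, so
\begin{equation}\label{sub}
M_r=\frac rv+\frac{3}{2\kappa_*}\ln r+O_P(1).
\end{equation}

{\em The case $q>q_c$}. Define the \emph{delay} of an individual in
generation $r$ as $S-nr$. Delays are nonnegative integers and do not
decrease from parent to child. Thus $\Delta_r=M_r-nr$ is
nondecreasing.

The \emph{cluster} of an individual consists of itself and the
individuals descending from it with the same delay. There are $m^nn!$
lines that advance at each of $n$ fillings. So a cluster is a
Galton--Watson tree with bounded offspring number of mean
$m^nn!\,q^n=(q/q_c)^n$.

For $q>q_c$ a cluster is infinite with positive probability. The
infinitely many individuals of the first generation have independent
clusters, so one of these is infinite. Hence
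\begin{equation}\label{super}
\sup_r\Delta_r<\infty\quad\text{almost surely}.
\end{equation}

{\em The case $q=q_c$}. Doubly logarithmic delays at such a threshold
were found for branching random walks by Bramson \cite{Br78}; see also
Ref.~\cite{DeHo91}. Our families are infinite and their birth times
are dependent, so we prove what we need.

Clusters are now critical, with positive variance because $q_c<1$. A
cluster has at least $y$ members with probability $\asymp y^{-1/2}$,
and it lasts $r$ generations with probability $\asymp1/r$
\cite{Ha63}.

We first bound $\Delta_r$ from below. Let $Q_i$ be the number of
individuals, over all generations, with delay at most $i$, and set
$Q_{-1}=1$. An individual has at most $(mn)^{n+i}$ children whose
delay exceeds its own by at most $i$. Given the families of the
individuals of smaller delay, those of delay $i$ thus form at most
$B_i=(mn)^{n+i}Q_{i-1}$ independent clusters. Truncating each cluster
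size at $y$ and using Markov's inequality, we see that their total
size exceeds $y$ with probability at most $CB_iy^{-1/2}$.

Take $y=(2^iaB_i)^2$ with $a\ge1$. With probability at least $1-2C/a$,
we get for all $i\ge0$
\[
\ln Q_i\le2\ln Q_{i-1}+C(1+i+\ln a),
\]
and hence $\ln Q_i\le C_a2^i$. Since $\Delta_r\le i$ forces
$Q_i\ge r$, we have $\Delta_r\ge\log_2\ln r-\log_2C_a$ on this event.

For the upper bound, let $R$ count the children of members of a
cluster whose delay exceeds that of the cluster by exactly one. The
number of such children per individual is bounded and has mean
$\zeta>0$. Explore the cluster one member at a time, using an infinite
sequence of independent families. The first $\lceil2y/\zeta\rceil$
families contain fewer than $y$ such children with probability at most
$e^{-cy}$. The cluster has that many members with probability
$\asymp y^{-1/2}$. Thus $\Prob(R\ge y)\ge cy^{-1/2}$ for large $y$.

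Suppose that we have at least $y$ individuals of delay at most $i$,
with disjoint and unexplored sets of descendants. Except with
probability $y^{-c}$, one of their clusters has $R\ge(y/\ln y)^2$.
These $R$ children have delay at most $i+1$, and their sets of
descendants are again disjoint and unexplored.

Put $y_{i+1}=(y_i/\ln y_i)^2$ with $y_0$ large. Using
$\ln y_i\le2^i\ln y_0$ in this recursion gives
\[
2^{-i}\ln y_i\ge\ln y_0-2\ln(2\ln y_0)\ge\tfrac12\ln y_0\ge1.
\]
Given $\varepsilon>0$, choose $y_0$ with
$\sum_iy_i^{-c}<\varepsilon$. Then choose $i_0$ so that, with
probability at least $1-\varepsilon$, the first generation has at
least $y_0$ individuals of delay at most $i_0$. Let
$i=\lceil\log_2\ln r\rceil+1$. With probability at least
$1-2\varepsilon$, after $i$ rounds we have at least $y_i\ge r^2$
unexplored individuals of delay at most $i_0+i$. Except with
probability $e^{-cr}$, one of their clusters lasts $r$ generations,
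and then $\Delta_r\le i_0+i$. The two bounds give
\begin{equation}\label{crit}
M_r=nr+\log_2\ln r+O_P(1).
\end{equation}

We now invert Eqs.~(\ref{sub})--(\ref{crit}) by Eq.~(\ref{dual}) in
each branch and apply Eq.~(\ref{dist}). This proves our second main
result. \emph{For all $d\ge2$, $m\ge1$ and constant $q\in(0,1]$,}
\begin{equation}\label{three}
D_t=O_P(1)+\begin{cases}
2v(q)\,t-\dfrac{3}{\theta_*(q)}\ln t,&q<q_c,\\[9pt]
\dfrac{2(t-\log_2\ln t)}{d+1},&q=q_c,\\[9pt]
\dfrac{2t}{d+1},&q>q_c.
\end{cases}
\end{equation}
\emph{In the first case $v(q)<1/(d+1)$. In the last case the error is
almost surely bounded in $t$.}

The diameter found in Ref.~\cite{ZhRo05} for $q=1$ thus persists, up
to a bounded term, on the whole interval $q_c<q\le1$. This is so even
though the growth rate $\ln(1+bq)$ of the number of vertices varies
with $q$. For the planar evolving network, $q_c=6^{-1/3}\approx0.550$.

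\subsection{Flooding time}

The flooding time $F_t$ is the largest distance from a uniformly
chosen vertex $u$. Let $q_s$ be arbitrary again. With
$H_n=1+\frac12+\dots+\frac1n$ we have $\lambda'(0)=1/H_n$. Put
\[
L_t=\kappa_{[1,t]}'(0)=\frac1{H_n}\sum_{s=1}^t\frac{mq_s}{1+bq_s}.
\]

A vertex born in a clique at position $x$ has depth
$\lfloor x/n\rfloor+1$. For $|\theta|\le1$, Eq.~(\ref{mgf}) gives
\begin{align*}
\E\sum_ve^{\theta\rho(v)}
&\le C\Big[1+\sum_{s\le t}q_se^{\kappa_{[1,s-1]}(\theta)}\Big]\\
&\le Ce^{\kappa_{[1,t]}(\theta)}
\le Cz_te^{\theta L_t+C\theta^2T_t}.
\end{align*}
The second inequality follows by telescoping, because
$q_s\le e^{\kappa_s}-1$. Take $\theta=\pm T_t^{-1/2}$. The mean number
of vertices with $|\rho-L_t|>y\sqrt{T_t}$ is then at most
$Cz_te^{-y}$. By Eq.~(\ref{W}), $\rho(u)=L_t+O_P(\sqrt{T_t})$.

By Eq.~(\ref{dist}), $F_t-\rho(u)$ lies between the smallest branch
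height and the largest branch height plus one. Each height is
asymptotic to $V_t$. Therefore, \emph{for every sequence with
$T_t\to\infty$,}
\begin{equation}\label{flood}
\frac{F_t}{L_t+V_t}\to1\quad\text{in probability}.
\end{equation}

For $m=1$, each term of $2L_t$ has a factor $n/(1+dq_s)$ that is
absent from the typical distance stated for evolving networks in the
preprint of Ref.~\cite{KoKoVa16}. The factor arises because a uniform
vertex favors lines of descent that were filled often. With it, $2L_t$
equals $4t/11$ for $d=2$ and $q_s=1$, as in Ref.~\cite{ZhCh08}. For
$q_s\to0$ it is asymptotic to $2\ln N_t/(dH_n)$, as
Ref.~\cite{KoKoVa16} finds for random Apollonian networks.

\section{Conclusion and discussion}

We have determined the diameter and the flooding time of Apollonian
networks to leading order for any dimension, any number of vertices
per filling and any filling probabilities with divergent sum. One
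variational formula covers the range from simultaneous to sequential
growth. For constant probability the diameter is known up to bounded
fluctuations. It keeps its deterministic value, up to such
fluctuations, exactly when the lines of descent that never wait and
always advance form a supercritical branching process. We have also
obtained the degree exponent, and shown that the reported anomaly in
the clustering coefficient disappears once the degrees are corrected.

Two questions are not answered here. We have not identified the law of
the bounded term in Eq.~(\ref{three}), nor the size of $D_t-2V_t$ for
a general sequence. The results of Refs.~\cite{FaZe12,Ma15} suggest
that the latter depends on the regularity and monotonicity of $q_s$.

\end{document}
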